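# Synchronization of rotating supersolids with and without vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar supersolid stirred by a rotating magnetic field can lock the revolution of its crystal to the drive, and this locking has been seen to coincide with vortex nucleation. Here we derive conditions for synchronization from the full three-dimensional extended Gross–Pitaevskii equation. With any damping in the rotating frame, we prove that a crystal that does not melt synchronizes at every drive frequency below the trap frequency, and we bound in closed form the time it spends out of step. Without damping, and for a small field tilt $\theta$, we obtain the lock-in threshold of a stable crystal and its mean frequency beyond that threshold. Symmetry limits the threshold to order $\theta^3$ for three droplets and $\theta^2$ for four, whereas an off-axis vortex allows order $\theta$. Vortices are thus not required for synchronization, but they can assist it by lowering the symmetry. Finally, we turn the one-sided synchronization bound on the critical frequency for a vortex into a two-sided one.

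---

An oscillator or rotator that is driven periodically may give up its own rhythm and adopt that of the drive [1]. In well-understood examples, such as injection-locked circuits [2] and Josephson junctions [3], theory gives the range of frequencies over which locking occurs, the time needed to reach it, and the rate at which the phase slips outside that range. These laws are what make synchronization useful for measurement.

Supersolids are a new kind of rotator. They combine crystalline order with superfluidity [4,5], so they carry angular momentum both in the motion of the crystal and in quantized vortices [6,7]. A dipolar supersolid can be spun by rotating a tilted magnetic field [8,9]. Poli *et al.* [10] found, in experiment and simulation, that its droplets first lag behind the field and then synchronize with it when vortices enter. They used this effect to bound from above the critical frequency $\Omega_c$ at which a vortex becomes energetically favorable. Their undamped simulations showed no synchronization for isolated droplets, or between $\Omega_c$ and the dynamical nucleation threshold.

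Later theory has treated rigidly rotating annular supersolids [11], vortex motion between droplets [12], excitations under rotation [13] and counterflow [14]. To our knowledge, the laws of the synchronization itself have not been derived. Must the crystal synchronize, and how quickly? What sets its locking range? Are vortices necessary?

We study these questions analytically, without a variational ansatz, in the extended Gross–Pitaevskii equation (eGPE) [15]. The gas has $N$ atoms of mass $m$ in a cylindrical harmonic trap of radial frequency $\omega_\perp$. The field is tilted by $\theta$ and rotates at $|\Omega|<\omega_\perp$. In the frame of the field,

$$
i\hbar\,\partial_t\psi=(1-i\gamma)\,(\mathcal L_{\rm GP}-\Omega\hat L_z-\mu)\,\psi . \tag{1}
$$

Here $\mu(t)$ keeps $N$ fixed, and $\gamma\ge0$ is the damping commonly used in vortex studies [16]. To follow a ring of $n$ droplets, we use the $n$-th angular harmonic of the density in the laboratory frame,

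$$
Q=\int f(\rho,z)\,e^{in\varphi}\,|\psi|^2\,d^3r=N c\,e^{in\alpha}. \tag{2}
$$

The window $0\le f\le1$ is even in $z$, has bounded gradient and vanishes near the axis. It may be independent of $z$, so $Q$ can be read from a column-density image. We call $c$ the contrast and $\alpha$ the orientation of the crystal. The rate $\omega_g=\dot\alpha$ plays the role of the guiding-center frequency of Ref. [10], and equals it when the pattern rotates rigidly. All proofs are given in the Methods.

We begin with damped dynamics.

**Theorem 1.** *Let $\gamma>0$. For every tilt, every scattering length $a_s>0$ and every finite-energy initial state, the solution of Eq. (1) approaches the set of stationary states, and $c\,(\omega_g-\Omega)\to0$. If it starts from the nonrotating ground state, then*

$$
\int_0^\infty\frac{c^2}{1-c^2}\Big(1-\frac{\omega_g}{\Omega}\Big)^2dt\;\le\;T_s=\frac{1+\gamma^2}{\gamma}\,\frac{mR^2}{\hbar\,n^2}. \tag{3}
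$$

*Here $R^2$ is the mean of $\rho^2$ per atom in the nonrotating ground state of a trap with radial frequency $(\omega_\perp^2-\Omega^2)^{1/2}$.*

A crystal whose contrast stays above some $c_0>0$ therefore always synchronizes. The total time during which $\omega_g$ differs from $\Omega$ by more than a fraction $a$ is at most $T_s/(a c_0)^2$. For $^{164}$Dy with $n=4$ and $\gamma=0.08$, as in Ref. [10], an assumed radius $R=3.5\,\mu$m gives $T_s\approx25$ ms.

The bound involves neither the vortex number nor the superfluid fraction. It holds below the nucleation threshold, and it does not deteriorate as the links between droplets vanish. Antonelli and Shakarov [17] proved relaxation to a stationary state, along a sequence of times, for a damped rotating equation with a local power nonlinearity. Theorem 1 treats the dipolar eGPE and adds a quantitative bound on the motion of the crystal.

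The key step is an inequality of the Mandelstam–Tamm type [18]. A slipping crystal dissipates energy at a rate of at least $\Gamma(\omega_g-\Omega)^2$, where

$$
\Gamma=\frac{\gamma\,\hbar\,n^2N}{2(1+\gamma^2)}\,\frac{c^2}{1-c^2}. \tag{4}
$$

The frame of the damping matters. If it acts in the laboratory frame, as in the equation printed in Ref. [10], the same friction opposes the drive and limits the locking range (see Methods).

Without damping, only the torque of the tilted field can hold the crystal. Fix an orientation $\alpha_*$ relative to the field, and consider the states that have this orientation or have $Q=0$. Let $B$ be their lowest energy above the ground state. Let $R_*$ be defined like $R$, with the minimization restricted to these states.

**Theorem 2.** *For any tilt and any $\gamma\ge0$, start the drive suddenly from the nonrotating ground state. If $\tfrac12 mNR_*^2\Omega^2<B$, the contrast never vanishes, and the crystal never turns by as much as $2\pi/n$ relative to the field.*

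This criterion uses static quantities only and guarantees phase locking for all time. At small tilt we can go further and find the threshold itself.

Consider a state $\Phi$ with $Q\neq0$ that rotates freely at frequency $\Omega_0$ when $\theta=0$. We assume that it is mirror symmetric in $z$ and stable. By stable we mean that it is a local minimum of the rotating-frame energy whose only zero modes are the global phase and the orientation. Let $\Theta=d\langle\hat L_z\rangle/d\Omega_0$ be its moment of inertia. Let $s$ be the order of its rotational symmetry, vortices included, and set

$$
p=\operatorname{lcm}(2,s).
$$

We treat two cases:

- **(A)** $\Phi>0$ is a vortex-free crystal at rest, with any $s$.
- **(B)** $\Phi$ has any vortex content and any $|\Omega_0|<\omega_\perp$, with $s=1$ or $2$.

A tilt makes the energy depend on the angle $\beta$ by which the field leads the crystal. We prove the selection rule

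$$
W(\beta)=W_0(\theta)-u\,\sin^p\!\theta\,\cos p\beta+O(\theta^{p+2}),\qquad u\ge0, \tag{5}
$$

for a suitable origin of $\beta$. The system is prepared at the minimum of $W$, which is an exactly synchronized state at $\Omega_0$. The drive is then switched to $\Omega=\Omega_0+\delta$. In case A this is the sudden start used in Ref. [10]. Define

$$
\Omega_{\rm lock}=2\sqrt{u\sin^p\!\theta/\Theta}. \tag{6}
$$

**Theorem 3.** *Fix $0<a<1$ and suppose $u>0$. There are constants $\varepsilon_0,a'>0$ such that the following holds for $0<\theta\le\varepsilon_0$ and $|\delta|\le\varepsilon_0$.*

*(i) If $\gamma=0$ and $|\delta|\le(1-a)\Omega_{\rm lock}$, the crystal is locked: $|\beta(t)|<\pi/p$ for all $t$.*

*(ii) If $\gamma=0$ and $|\delta|\ge(1+a)\Omega_{\rm lock}$, the crystal slips. For $1\le|\delta|t\le a'/\theta$, the mean of $\omega_g$ over $[0,t]$ obeys*

$$
\frac{\Omega-\bar\omega_g}{\delta}=\frac{\pi}{2K(\Omega_{\rm lock}/|\delta|)}+O\Big(\theta|\delta|t+\frac1{|\delta|t}+\frac{|\delta|}{\omega_\perp}\Big), \tag{7}
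$$

*where $K(k)=\int_0^{\pi/2}(1-k^2\sin^2x)^{-1/2}dx$.*

*(iii) For every $\gamma\ge0$, the state stays for all time within $O(\theta+|\delta|)$ of $\Phi$ in the energy norm, up to a rotation and a phase. No vortex enters or leaves the crystal, in the sense specified in the Methods. If $\gamma>0$, then $\omega_g\to\Omega$.*

If $u$ happens to vanish, (iii) is unchanged and (ii) holds for $|\delta|\ge\theta^{p/2}\omega_\perp$. The locking range is therefore at most of the order listed below, and it has exactly this order when $u>0$.

| Pattern | $s$ | Pinning energy | Locking range |
|---|---|---|---|
| Triangle or hexagon of droplets | 3 or 6 | $\theta^6$ | $\theta^3$ |
| Square | 4 | $\theta^4$ | $\theta^2$ |
| Pentagon | 5 | $\theta^{10}$ | $\theta^5$ |
| Any crystal with one off-axis vortex | 1 | $\theta^2$ | $\theta$ |

The proof reduces the eGPE, with controlled errors, to a pendulum whose small oscillations have frequency $p\,\Omega_{\rm lock}/2$. Measuring this frequency thus predicts the threshold with no free parameter. The closest earlier work concerns the scissors mode of rotating condensates [19] and of vortex lattices [20]. There, a weak trap anisotropy gives the rotational zero mode a small frequency, and Lobo and Castin [20] related its scaling to the symmetry of the lattice. Equation (5) carries that idea over to tilted dipoles, and Theorem 3 controls the resulting nonlinear motion.

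Theorem 3 separates synchronization from vortex nucleation. With damping, a slowly driven crystal synchronizes without a vortex, even far outside its locking range. Without damping, the same crystal slips at arbitrarily low frequency if the tilt is small enough, although the vortex-free state is stable. Slipping alone therefore does not signal a vortex threshold.

The theorem also suggests why vortices acted as a trigger in the undamped simulations of Ref. [10]. A triangle of droplets is pinned to the field only at sixth order in the tilt. An entering vortex is off axis, so it removes the threefold symmetry and allows pinning at second order. This last step is an interpretation: we have proved the scaling for stable vortex configurations at small tilt, but not for a moving vortex at $\theta=30^\circ$.

Finally, the friction (4) sharpens the measurement of $\Omega_c$. Suppose that a vortex-free and a one-vortex branch of stationary states exist over the frequencies probed. Their energies cross at $\Omega_c$, and their angular momenta differ by a positive amount no larger than $\Delta L$. Let a vortex enter while the drive is held at $\Omega_\uparrow$, and let it leave in another run held at $\Omega_\downarrow$. For each run, let $\mathcal D=\int\Gamma(\omega_g-\Omega)^2dt$, and let $E^{\rm ex}$ be the excess energy above the initial branch left by the preparation. If $\mathcal D\ge E^{\rm ex}$ in both runs, then

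$$
\Omega_\downarrow+\frac{\mathcal D_\downarrow-E^{\rm ex}_\downarrow}{\Delta L}\;\le\;\Omega_c\;\le\;\Omega_\uparrow-\frac{\mathcal D_\uparrow-E^{\rm ex}_\uparrow}{\Delta L}. \tag{8}
$$

Dropping the last term gives the bound $\Omega_c\le\Omega_\uparrow$ used in Ref. [10]. Once $\gamma$ is calibrated, $\mathcal D$ follows from the same images that reveal the slip.

In conclusion, we have shown that a rotating supersolid is synchronized by two mechanisms, and that neither requires vortices. Damping in the rotating frame entrains any crystal that keeps its contrast, within the bound (3). The field torque alone locks it within the range (6), which is set by symmetry. These are theorems about the eGPE with phenomenological damping. Theorem 3 assumes a stable crystal, and we have not computed $u$ for specific parameters. Undamped capture during vortex entry remains open. Comparing the locking ranges of three- and four-droplet crystals as the tilt is varied would test the selection rule directly.

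# Methods

## Theoretical description

We set $\hbar=m=\omega_\perp=1$ and write $\hat L=\hat L_z$ and $L[\psi]=\int\bar\psi\hat L\psi$. The energy space is $\Sigma=\{\psi:\nabla\psi,\ |\mathbf r|\psi\in L^2\}$, with norm $\|\cdot\|$. It embeds in $L^q$ for $2\le q\le6$, compactly if $q<6$. The $L^2$ norm is $\|\cdot\|_2$.

We use the real product $(v,w)=2\,\mathrm{Re}\int\bar vw$, also for the pairing with the dual space $\Sigma^*$. Gradients are defined by $G[\psi+v]=G[\psi]+(DG,v)+\dots$. The letter $C$ denotes positive constants.

Let $b=\sin\theta\,(\cos\beta,\sin\beta)$ be the in-plane part of the field direction $\hat{\mathbf e}$, in whichever frame is being used. The energy is

$$
E_b=\int\Big[\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac g2|\psi|^4+\tfrac25g_{\rm QF}|\psi|^5\Big]d^3r+\frac{g_{\rm dd}}2\int\big[3(\hat{\mathbf e}\cdot\hat{\mathbf k})^2-1\big]\,\big|\widehat{|\psi|^2}\big|^2\frac{d^3k}{(2\pi)^3}.
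$$

Here $V$ is the trap, $g=4\pi a_s$, $g_{\rm dd}=4\pi a_{\rm dd}$ with $a_{\rm dd}$ the dipolar length, and $g_{\rm QF}>0$ is the Lee–Huang–Yang coefficient. Then $DE_b=\mathcal L_{\rm GP}\psi$. The functional is $C^4$ in $(\psi,b)$, and all its terms except the $|\psi|^5$ term are analytic near $b=0$.

The dipolar term is bounded by $C\int|\psi|^4$, and the quintic term dominates it at high density. At fixed $N$ and $|\Omega|<1$, the rotating-frame energy $F=E_b-\Omega L$ therefore satisfies

$$
F\ge C^{-1}\Big(\|\psi\|^2+\int|\psi|^4\Big)-C. \tag{S1}
$$

With the compact embeddings, this gives the existence of all minimizers used below.

Let $\mathcal R_\alpha=e^{-i\alpha\hat L}$ be the rotation by $\alpha$, and let $Z$ be the reflection $z\to-z$. Since $\hat{\mathbf e}$ and $-\hat{\mathbf e}$ are equivalent,

$$
E_{\mathcal R_\alpha b}[\mathcal R_\alpha\psi]=E_b[\psi]=E_{-b}[Z\psi]. \tag{S2}
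$$

The torque is $\tau=\partial_\beta E_b$. The vector $\partial_\beta\hat{\mathbf e}$ is orthogonal to $\hat{\mathbf e}$ and has length $\sin\theta$. Hence $|\partial_\beta(\hat{\mathbf e}\cdot\hat{\mathbf k})^2|\le\sin\theta$, and

$$
|\tau|\le\tfrac32\,g_{\rm dd}\sin\theta\int|\psi|^4. \tag{S3}
$$

The derivatives of $\tau$ with respect to $\psi$ are likewise $O(\theta)$.

For $\gamma=0$ we work with the usual finite-energy solutions. They are continuous in $\Sigma$, conserve $N$ and $F$, and obey $\dot L=\tau$, the balance law associated with (S2). All nonlinear terms are energy subcritical, so these solutions are provided by the standard Cauchy theory [21].

Completing the square in $F$ and using the diamagnetic inequality $|(-i\nabla-\mathbf A)\psi|\ge|\nabla|\psi||$ [22], with $\mathbf A=\Omega\,\hat{\mathbf z}\times\mathbf r$, gives

$$
F[\psi]\ge E_b[\,|\psi|\,]-\tfrac12\Omega^2\int\rho^2|\psi|^2. \tag{S4}
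$$

The right side is the nonrotating energy in the weakened trap of Theorem 1.

## Synchronization with damping

We prove Theorem 1. Write Eq. (1) as $\partial_t\psi=-(i+\gamma)X$, with $X=DF-\mu\psi$ and $\mu=(\psi,DF)/(\psi,\psi)$.

*Existence.* The operator $A=-\frac12\nabla^2+V-\Omega\hat L$ is positive and has compact resolvent. Let $\Sigma_r$ be the domain of $A^{r/2}$, so that $\Sigma_1=\Sigma$. Interpolation gives $\Sigma_{1/2}\subset L^3$, and duality gives $L^{3/2}\subset\Sigma_{-1/2}$.

Each interaction term in $X$ is an $L^2$ potential times $\psi\in L^6$, and so lies in $L^{3/2}$. Thus $X-A\psi$ is locally Lipschitz from $\Sigma\setminus\{0\}$ to $\Sigma_{-1/2}$. The spectral theorem gives

$$
\|e^{-(i+\gamma)At}\|_{\Sigma_{-1/2}\to\Sigma_r}\le C\,t^{-(2r+1)/4},
$$

which is integrable at $t=0$ for $r<3/2$. Semilinear parabolic theory [23] then gives a unique solution, which is $C^1$ in $\Sigma$ for $t>0$ and continues as long as $\|\psi\|$ stays bounded. It conserves $N$, and

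$$
\dot F=(X,\partial_t\psi)=-\frac{2\gamma}{1+\gamma^2}\,\|\partial_t\psi\|_2^2. \tag{S5}
$$

By (S1), the solution is global and bounded in $\Sigma$, and $\int_0^\infty\|\partial_t\psi\|_2^2\,dt<\infty$.

*Relaxation.* Duhamel's formula on unit time intervals bounds $\psi$ in $\Sigma_{5/4}$ for $t\ge1$, so the orbit is precompact in $\Sigma$. Also $\|\psi(t)-\psi(t')\|_2\le C|t-t'|^{1/2}$. By interpolation, $\psi$ is uniformly continuous in $\Sigma$, and so $X$ is uniformly continuous in $\Sigma^*$.

Since $X$ is also square integrable in time, it tends to zero in $\Sigma^*$. Every limit point of the orbit is therefore stationary. In the rotating frame $|\dot Q|\le C\|\psi\|\,\|X\|_{\Sigma^*}\to0$, which gives $c\,(\omega_g-\Omega)\to0$.

*Friction.* Stay in the rotating frame, where $\dot\alpha=\omega_g-\Omega$, and let $\xi=n(\varphi-\alpha)$. The imaginary part of $e^{-in\alpha}\dot Q$ is

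$$
nNc\,\dot\alpha=2\,\mathrm{Re}\int f\sin\xi\;\bar\psi\,\partial_t\psi .
$$

Since $\int f\cos\xi\,|\psi|^2=Nc$, the Cauchy–Schwarz inequality gives $\int f^2\cos^2\xi\,|\psi|^2\ge Nc^2$. Hence $\int f^2\sin^2\xi\,|\psi|^2\le N(1-c^2)$. A second application gives

$$
n^2N^2c^2\dot\alpha^2\le4N(1-c^2)\,\|\partial_t\psi\|_2^2 .
$$

Together with (S5), this is

$$
-\dot F\ge\Gamma\,(\omega_g-\Omega)^2, \tag{S6}
$$

where the right side is read as zero when $c=0$.

*Available energy.* The nonrotating ground state is real, so $F(0)$ equals its energy $E_{\rm gs}$. Let $\psi_\Omega$ minimize the right side of (S4). At all times,

$$
F\ge E_b[\psi_\Omega]-\tfrac12\Omega^2NR^2\ge E_{\rm gs}-\tfrac12\Omega^2NR^2 .
$$

Integrating (S6) gives $\int\Gamma(\omega_g-\Omega)^2dt\le\frac12\Omega^2NR^2$, which is Eq. (3). ∎

*Damping in another frame.* Suppose the damping acts in a frame rotating at $|\Omega_d|<1$. The same calculation for $F_d=E_b-\Omega_dL$ gives

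$$
\dot F_d\le-\Gamma(\omega_g-\Omega_d)^2+(\Omega-\Omega_d)\,\tau .
$$

Assume $\Gamma\ge\Gamma_{\min}$ and that the long-time mean of $\omega_g$ is $\Omega$. Since $F_d$ is bounded below, averaging and using (S3) gives the necessary condition $\Gamma_{\min}|\Omega-\Omega_d|\le\frac32g_{\rm dd}\sin\theta\,\sup_t\int|\psi|^4$.

## Locking at arbitrary tilt

We prove Theorem 2. In the rotating frame, suppose that $Q(t)$ reaches the closed ray $\{re^{in\alpha_*}:r\ge0\}$. Then $|\psi(t)|$ belongs to the restricted set of states. Let $\psi_*$ minimize the right side of (S4) on that set. We obtain

$$
F(t)\ge E_b[\psi_*]-\tfrac12\Omega^2NR_*^2\ge E_{\rm gs}+B-\tfrac12\Omega^2NR_*^2>F(0).
$$

This is impossible, because $F$ does not increase. So $Q$ avoids the ray, and $n\alpha$ stays in an open interval of length $2\pi$. ∎

## Pinning energy of the crystal

Let $G_b=E_b-\Omega_0L$ and $h=f\sin n\varphi$, so that $\mathrm{Im}\,Q=\int h|\psi|^2$. The hypotheses on $\Phi$ are the following.

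- $DG_0(\Phi)=\mu_0\Phi$, and the axes are chosen so that $Q[\Phi]>0$.
- $Z\Phi$ and $\mathcal R_{2\pi/s}\Phi$ equal $\Phi$ up to constant phases. In particular, $s$ divides $n$.
- The Hessian $\mathcal H=D^2G_0(\Phi)-\mu_0$ obeys $(\mathcal Hv,v)\ge C^{-1}\|v\|^2$ on $T=\{v:(\Phi,v)=(i\Phi,v)=(h\Phi,v)=0\}$.

Differentiating $Q[\mathcal R_\alpha\psi]=e^{in\alpha}Q[\psi]$ gives

$$
(ih\psi,\hat L\psi)=(h\psi,-i\hat L\psi)=n\,\mathrm{Re}\,Q[\psi]. \tag{S7}
$$

The vectors $\Phi$, $i\Phi$ and $h\Phi$ are thus nonzero, and they are mutually orthogonal. Define $\eta\in T$ and $\Theta$ by

$$
(\mathcal H\eta,v)=(\hat L\Phi,v)\ \ \text{for all }v\in T,\qquad\Theta=(\hat L\Phi,\eta)=(\mathcal H\eta,\eta). \tag{S8}
$$

The function $\eta$ is the linear response of $\Phi$ to a change of $\Omega_0$, so $\Theta$ is the moment of inertia. Because $ih\Phi\in T$, Eq. (S7) shows that $\eta\neq0$, and hence $\Theta>0$.

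*Tilted states.* We impose the constraints

$$
\|\psi\|_2^2=N,\qquad\mathrm{Im}\,Q[\psi]=0,\qquad(i\Phi,\psi)=0. \tag{S9}
$$

Since $\mathcal H$ is coercive on $T$, the implicit function theorem gives, for small $b$, a unique constrained critical point $\Phi_b$ near $\Phi$. It is $C^3$ in $b$ and solves

$$
DG_b(\Phi_b)=(\mu_b+\lambda_bh)\,\Phi_b. \tag{S10}
$$

The multiplier of the third constraint vanishes by phase invariance. Define $W=G_b[\Phi_b]$ and $L_b=L[\Phi_b]$. The constraints do not involve $b$, so $\nabla_bW=(\nabla_bG_b)[\Phi_b]$. Thus $W$ is $C^4$, and $\partial_\beta W=\tau[\Phi_b]$.

By elliptic regularity $\Phi_b\in\Sigma_2$, so we may differentiate $G_b[\mathcal R_\alpha\Phi_b]=G_{\mathcal R_{-\alpha}b}[\Phi_b]$ at $\alpha=0$. With (S7) and (S10), this gives

$$
n\,Q[\Phi_b]\,\lambda_b=-\partial_\beta W. \tag{S11}
$$

At a minimum of $W$ we have $\lambda_b=0$, so $\Phi_b$ is an exact stationary state.

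*Selection rule.* By (S2) and uniqueness, $W$ and $L_b$ are unchanged when $b$ is rotated by $\pi$ or by $2\pi/s$. They are therefore invariant under rotation by $2\pi/p$.

In case B, $W$ is even and $C^4$. It equals a constant plus a quadratic form in $b$ plus $O(\theta^4)$, which is Eq. (5) with $p=2$. Since $L_b$ is even, $L_b-L[\Phi]$ and $\partial_\beta L_b$ are $O(\theta^2)$.

Case A needs higher orders, where the limited smoothness of $|\psi|^5$ is an obstacle. We restrict to real $\psi$ and replace $|\psi|^5$ by $\psi^5$. The modified functional is analytic. It has the same gradient and the same Hessian on real functions at $\Phi>0$, so it has an analytic family of constrained critical points.

Each of these is an eigenfunction of a Schrödinger operator $-\frac12\nabla^2+V+V_b$, where the real potential $V_b$ depends continuously on $b$ in $L^2+L^\infty$. At $b=0$ the eigenfunction is positive, so its eigenvalue is the lowest one, which is simple and isolated [22]. For small $b$ the eigenvalue remains the lowest, and the eigenfunction therefore remains positive.

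The family thus solves the original problem and coincides with $\Phi_b$. Hence $W$ is analytic and $L_b=0$. Expand $W$ in the monomials $b_+^jb_-^l$, where $b_\pm=\sin\theta\,e^{\pm i\beta}$. Invariance requires $p$ to divide $j-l$. All surviving degrees are even, and the first terms that depend on $\beta$ are $b_\pm^p$. This proves Eq. (5).

From now on, set

$$
\varepsilon=|\delta|+\theta^{p/2},\qquad\text{so that}\qquad\theta^p\le\min(\varepsilon^2,\theta\varepsilon).
$$

Implied constants do not depend on $\theta$, $\delta$ or $t$. In both cases, the potential $U=F[\Phi_b]=W-\delta L_b$ satisfies

$$
U=\text{const}+\tfrac12\Theta\,\Omega_{\rm lock}^2\sin^2\frac{p\beta}2+O(\theta\varepsilon^2),\qquad
\partial_\beta U=\tfrac p4\Theta\,\Omega_{\rm lock}^2\sin p\beta+O(\theta\varepsilon^2). \tag{S12}
$$

Moreover, $\lambda_b=O(\varepsilon^2)$ by (S11). The initial angle minimizes $W$, so Eq. (5) gives $\Omega_{\rm lock}^2\sin^2(p\beta(0)/2)=O(\theta^{p+2})$. For $u>0$ we may thus take $\beta(0)=O(\theta)$.

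## Coordinates in the crystal frame

We use a modulation decomposition, as in the theory of solitary waves [24]. Write the laboratory-frame solution as

$$
\psi=e^{i\vartheta}\mathcal R_\alpha\chi,\qquad\chi=\Phi_b+w .
$$

Here $\alpha$ is the orientation in Eq. (2), and $\vartheta$ is chosen continuously so that $\chi$ obeys (S9). The vector $b$ is the tilt seen from the crystal, so $\dot\beta=\Omega-\omega_g$. Initially $w=0$.

Both $\chi$ and $\Phi_b$ obey (S9). Therefore

$$
(\Phi_b,w)=O(\|w\|^2),\qquad(h\Phi_b,w)=O(\|w\|^2),\qquad(i\Phi,w)=0. \tag{S13}
$$

It follows that $w=v+O(\theta\|w\|+\|w\|^2)$ with $v\in T$.

Let $\mathcal H_b=D^2G_b(\Phi_b)-\mu_b-\lambda_bh$, which equals $\mathcal H+O(\theta)$. Expanding $G_b-\mu_b\|\psi\|_2^2-\lambda_b\,\mathrm{Im}\,Q$ about its critical point gives $G_b[\chi]=W+\frac12(\mathcal H_bw,w)+O(\|w\|^3)$. We subtract $\delta L[\chi]$ and complete the square with (S8):

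$$
F=U(\beta)-\tfrac12\Theta\delta^2+\tfrac12\big(\mathcal H(v-\delta\eta),\,v-\delta\eta\big)+O\big((\theta+|\delta|+\|w\|)(\|w\|^2+\delta^2)\big). \tag{S14}
$$

For every $\gamma\ge0$ we have $F(t)\le F(0)=U(\beta(0))\le U(\beta)+O(\theta\varepsilon^2)$. By coercivity, (S14) gives $\|w\|\le C\varepsilon$ as long as $\|w\|$ is below a fixed small number. Since $w(0)=0$ and $w$ is continuous,

$$
\|w(t)\|\le C\varepsilon\quad\text{for all }t\ge0. \tag{S15}
$$

## Absence of vortex nucleation

We prove Theorem 3(iii). By (S15), $\|\chi-\Phi\|\le C(\theta+|\delta|)$ at all times. The contrast therefore stays bounded away from zero, and for $\gamma>0$ Theorem 1 gives $\omega_g\to\Omega$.

We count vortices by the phase winding on circles centered on the trap axis, labeled by $(\rho,z)$ with $\rho>0$. Take any compact family of circles on which $|\Phi|\ge d>0$. In case A, every compact family qualifies. On almost every circle,

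$$
\sup_\varphi|\chi-\Phi|^2\le C\int\big(|\chi-\Phi|^2+|\partial_\varphi(\chi-\Phi)|^2\big)\,d\varphi .
$$

The integral of the right side over the family is at most $C\|\chi-\Phi\|^2$. By Chebyshev's inequality, $\sup_\varphi|\chi-\Phi|<d$ outside a set of labels of area $O((\theta+|\delta|)^2)$. On all other circles, $\psi$ has the same winding number as $\Phi$.

This is the meaning of the statement about vortices. A vortex line entering or leaving the crystal would change the winding on a set of area of order one. ∎

## Synchronization for different drive frequencies

Now let $\gamma=0$.

*Locking.* Drop the nonnegative square in (S14), and use (S12) and (S15):

$$
\Omega_{\rm lock}^2\sin^2(p\beta/2)\le\delta^2+C(\theta+\varepsilon)\,\varepsilon^2 .
$$

If $|\delta|\le(1-a)\Omega_{\rm lock}$, then $\varepsilon=O(\Omega_{\rm lock})=O(\theta)$. Hence $\sin^2(p\beta/2)\le(1-a)^2+C\theta<1$ for small $\theta$. The continuous angle $\beta$ cannot reach $\pm\pi/p$, which proves Theorem 3(i).

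*Equation for the shape.* Put $\nu=\omega_g-\Omega_0$ and $\sigma=\mu_b+\dot\vartheta$, so that $\dot\beta=\delta-\nu$. By (S10), the eGPE becomes

$$
i\,\partial_t\chi=(\sigma+\lambda_bh-\nu\hat L)\chi+\mathcal H_bw+O(\varepsilon^2)\quad\text{in }\Sigma^*. \tag{S16}
$$

Pair this equation with $ih\chi$. The left side gives $\frac{d}{dt}\mathrm{Im}\,Q[\chi]=0$, and the terms in $\sigma$ and $\lambda_b$ drop out. By (S7), $\nu=O(\varepsilon)$. Pairing with $\Phi$ and using $(i\Phi,\chi)=0$ then gives $\sigma=O(\varepsilon)$.

*Equation for the momentum.* Expanding the torque gives

$$
\dot L=\tau[\chi]=\partial_\beta W+(D\tau(\Phi_b),w)+O(\theta\varepsilon^2).
$$

The term linear in $w$ is $O(\theta\varepsilon)$ and can be much larger than the pinning torque. We show that it is a total time derivative, up to small errors.

Let $\zeta=\partial_\beta\Phi_b$. The quantities $\zeta$, $\partial_\beta\zeta$, $\partial_\beta\mu_b$ and $\partial_\beta\lambda_b$ are all $O(\theta)$. Differentiating (S10) gives

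$$
D\tau(\Phi_b)+\mathcal H_b\zeta=(\partial_\beta\mu_b+h\,\partial_\beta\lambda_b)\,\Phi_b .
$$

Pairing with $w$ and using (S13), we find

$$
\dot L=\partial_\beta W-(\mathcal H_b\zeta,w)+O(\theta\varepsilon^2). \tag{S17}
$$

Differentiating (S9) gives $(\zeta,\Phi_b)=(\zeta,h\Phi_b)=0$. We also have $(\zeta,\hat L\Phi_b)=\partial_\beta L_b$, $(\zeta,i\zeta)=0$ and $\partial_tw=\partial_t\chi-\dot\beta\zeta$. Pairing (S16) with $\zeta$ therefore yields

$$
\frac d{dt}(\zeta,iw)=(\mathcal H_b\zeta,w)-\nu\,\partial_\beta L_b+O(\theta\varepsilon^2). \tag{S18}
$$

Define the corrected momentum $P=L[\chi]-L_b+(\zeta,iw)$. Adding (S17) and (S18) and using $\nu+\dot\beta=\delta$ gives

$$
\dot P=\partial_\beta U+O(\theta\varepsilon^2). \tag{S19}
$$

From its definition, $P(0)=0$ and $P=(\hat L\Phi,v)+O(\theta\varepsilon+\varepsilon^2)$.

*Equation for the angle.* Pair (S16) with $\eta$. Since $\eta\in T$, both $(\eta,\chi)$ and $(\eta,h\chi)$ are $O(\theta+\varepsilon)$. By (S8),

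$$
(\eta,\hat L\chi)=\Theta+O(\theta+\varepsilon),\qquad(\eta,\mathcal H_bw)=P+O(\theta\varepsilon+\varepsilon^2).
$$

The term $\dot\beta\,(\eta,i\zeta)$ is $O(\theta\varepsilon)$. Hence

$$
\frac d{dt}(\eta,iw)=P-\Theta\nu+O(\theta\varepsilon+\varepsilon^2).
$$

Set $x=\beta-(\eta,iw)/\Theta$ and $y=\delta-P/\Theta$. Then $x=\beta+O(\varepsilon)$ and $y=O(\varepsilon)$. Using (S12), (S19) and $\theta^p\le\theta\varepsilon$, we obtain the pendulum equations

$$
\dot x=y+O(\theta\varepsilon+\varepsilon^2),\qquad\dot y=-\tfrac p4\,\Omega_{\rm lock}^2\sin px+O(\theta\varepsilon^2). \tag{S20}
$$

The error bounds hold uniformly in time.

*Slipping.* Let $\mathcal E=y^2+\Omega_{\rm lock}^2\sin^2(px/2)$. From (S20) and $\theta^p\le\min(\varepsilon^2,\theta\varepsilon)$, we get $\dot{\mathcal E}=O(\theta\varepsilon^3)$.

If $|\delta|\ge(1+a)\Omega_{\rm lock}$ and $u>0$, then $\varepsilon=O(|\delta|)$. The same is true if $u=0$ and $|\delta|\ge\theta^{p/2}$. For $|\delta|t\ge1$, it follows that $\mathcal E=\delta^2[1+O(\theta|\delta|t)]$ throughout $[0,t]$.

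The function $Y(x)=[\delta^2-\Omega_{\rm lock}^2\sin^2(px/2)]^{1/2}$ is at least $|\delta|\,[1-(1+a)^{-2}]^{1/2}$. If $\theta|\delta|t\le a'$ with $a'$ small, $y$ cannot vanish, and so it keeps the sign of $y(0)=\delta$. Therefore, on $[0,t]$,

$$
\dot x=\operatorname{sgn}(\delta)\,Y(x)\,\big[1+O(\theta|\delta|t+|\delta|)\big].
$$

The mean of $1/Y$ over one period is $2K/(\pi|\delta|)$, with $K=K(\Omega_{\rm lock}/|\delta|)$. Dividing by $Y$ and integrating gives

$$
\beta(t)-\beta(0)=\frac{\pi\delta\,t}{2K}\big[1+O(\theta|\delta|t+|\delta|)\big]+O(1).
$$

The left side equals $(\Omega-\bar\omega_g)\,t$. This proves Eq. (7) and completes the proof of Theorem 3. ∎

## Bounds on the critical frequency

Let $F_0(\Omega)$ and $F_1(\Omega)$ be the rotating-frame energies of the vortex-free and one-vortex branches. We take the branches to be differentiable in $\Omega$; they need not be stable. Stationarity gives $dF_j/d\Omega=-L_j$, where $L_j$ is the angular momentum on branch $j$. Hence

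$$
F_0(\Omega)-F_1(\Omega)=\int_{\Omega_c}^{\Omega}(L_1-L_0)\,d\Omega',\qquad0<L_1-L_0\le\Delta L .
$$

In the run at $\Omega_\uparrow$, the energy falls from $F_0+E^{\rm ex}_\uparrow$ to $F_1$. By (S6), $F_0-F_1\ge\mathcal D_\uparrow-E^{\rm ex}_\uparrow\ge0$. The integrand above is positive, so $\Omega_\uparrow\ge\Omega_c$, and then

$$
\Delta L\,(\Omega_\uparrow-\Omega_c)\ge\mathcal D_\uparrow-E^{\rm ex}_\uparrow .
$$

Exchanging the two branches gives $\Delta L\,(\Omega_c-\Omega_\downarrow)\ge\mathcal D_\downarrow-E^{\rm ex}_\downarrow$. Together these are Eq. (8). ∎
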